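# Torsion in Milnor fibers of graphic arrangements: a short proof of the Denham–Suciu theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denham and Suciu proved that for every prime $p$ there is a hyperplane arrangement whose Milnor fiber has $p$-torsion in homology. We give a short proof using one explicit family, the graphic arrangements of the graphs $K_{1,1,1,n}$. The proof consists of a $2\times 2$ monodromy calculation, summation by parts, and one polynomial division. It produces elements of every finite order.

## 1. Introduction

Let $Q$ be a product of pairwise non-proportional complex linear forms. The *Milnor fiber* of the arrangement $\{Q=0\}$ is the affine variety $\{Q=1\}$. Dimca and Némethi [DN] and Randell [R] asked whether its integral homology is always torsion-free. The answer is no.

**Theorem 1** (Denham–Suciu [DS, Theorem 1.1]). *For every prime $p$ there is a hyperplane arrangement whose Milnor fiber has non-trivial $p$-torsion in homology.*

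### Previous work

Cohen, Denham and Suciu [CDS] found $p$-torsion for every $p$ when $Q$ may have repeated factors. The proof of Theorem 1 in [DS] has four stages.

1. A multinet gives an orbifold pencil on an arrangement complement.
2. The structure theory of characteristic varieties, due to Arapura and others, is used to compare characteristics $0$ and $p$. This gives a cyclic cover with $p$-torsion.
3. That cover is dominated by the Milnor fiber of an arrangement with multiplicities.
4. Polarization, an iterated parallel connection, removes the multiplicities.

The first three stages can be replaced by the explicit computations of [CDS], but polarization is still needed.

For $p=2$, Yoshinaga [Y] gave a different example: an arrangement of 16 planes with 2-torsion in the first homology of its Milnor fiber. I know of no other proof for all primes. See [X] and [Su] for recent accounts of the problem.

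### What is new

Put
$$Q_n=xy(x-y)\prod_{i=1}^n w_i(w_i-x)(w_i-y),\qquad F_n=\{Q_n=1\}\subset\mathbb C^{n+2}.$$
The polynomial $Q_n$ defines $N=3n+3$ distinct hyperplanes. They form the essential graphic arrangement of $K_{1,1,1,n}$: a triangle together with $n$ further vertices, each joined to its three corners.

**Theorem 2.** *If $m\ge2$ and $n\ge 2m^2+3$, then $H_n(F_n;\mathbb Z)$ contains an element of order $m/\gcd(m,N)$.*

Given any integer $r\ge2$, take $m=3r$ and $n=19r^2$. Then $n\ge 2m^2+3$ and $\gcd(m,N)=3$, so $H_n(F_n;\mathbb Z)$ has an element of order exactly $r$. **The case $r=p$ is Theorem 1.**

The proof uses no multinets, orbifold pencils, characteristic varieties, multiplicities or polarization. Its only inputs are textbook facts: the transfer, the Wang sequence, the Künneth formula, and Artin's formula for a half twist. It treats all primes at once.

To my knowledge, the following conclusions are also new.

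- Every prime occurs for graphic arrangements, and so for arrangements defined over $\mathbb Q$.
- Every finite abelian group embeds in the homology of the Milnor fiber of an arrangement (§5).
- For every odd prime $p$, there can be $p$-torsion when $p$ divides the number of hyperplanes (§5).

### The idea and its sources

The projectivized complement fibers over $\mathbb C\setminus\{0,1\}$. The top twisted homology of the fiber is a module of polynomials, and the monodromy acts on it by affine substitutions. In the coinvariants, a polynomial of low degree has finite order, because over a field of characteristic zero it is a finite difference. Modulo $m$ the substitutions form a finite group, and there is an invariant functional that detects a suitable monomial.

The transfer and products of punctured lines also appear in [DS]. There the product splits off as a factor, whereas here its monodromy creates the torsion. Cohen and Suciu [CS] used the bundle structure of fiber-type arrangements to compute Milnor fiber homology. Modular invariants are known to produce torsion in group cohomology with polynomial coefficients; for $B_3$ and $SL_2(\mathbb Z)$ see Callegaro, Cohen and Salvetti [CCS]. The polynomial $h$ in §4 plays the role of their Dickson invariants.

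### Notation

Throughout,
$$\omega=e^{2\pi\sqrt{-1}/3},\qquad R=\mathbb Z[\omega],\qquad c=1-\omega^2 .$$
Note that $c(1-\omega)=3$. "Order" always means additive order.

## 2. Passing to a local system

Let
$$q(\lambda,u)=Q_n(\lambda,1,u)=\lambda(\lambda-1)\prod_{i=1}^n u_i(u_i-\lambda)(u_i-1),$$
and let $U=\{q\neq0\}\subset\mathbb C^{n+1}$. Let $L$ be the local system on $U$ whose local sections are the $R$-multiples of a branch of $q^{1/3}$. Its stalks are free $R$-modules of rank one.

**Lemma 3.** *If $H_n(U;L)$ has an element of order $m$, then $H_n(F_n;\mathbb Z)$ has an element of order $r=m/\gcd(m,N)$.*

*Proof.* Define $\pi\colon F_n\to U$ by $\pi(x,y,w)=(x/y,w/y)$. The equation $Q_n=1$ reads $q(x/y,w/y)=y^{-N}$. So $\pi$ is an $N$-sheeted covering, and $q\circ\pi$ has the global cube root $y^{-(n+1)}$. Hence $\pi^*L$ is constant, and
$$H_n(F_n;\pi^*L)\cong H_n(F_n;R)\cong H_n(F_n;\mathbb Z)^2 .$$

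The transfer $\tau\colon H_n(U;L)\to H_n(F_n;\pi^*L)$ sends a simplex to the sum of its lifts, so $\pi_*\tau=N$. Let $\xi$ have order $m$. Then $\tau\xi$ has finite order, and this order is divisible by the order $r$ of $\pi_*\tau\xi=N\xi$. The two components of $\tau\xi$ therefore generate a finite subgroup of $H_n(F_n;\mathbb Z)$ whose exponent is divisible by $r$. Such a group has an element of order $r$. ∎

## 3. The monodromy

Let $W\subset R[z_1,\dots,z_n]$ be the module of polynomials of degree at most one in each variable. Define automorphisms $A$ and $B$ of $W$ by
$$\begin{aligned}Af&=\omega\, f(\omega^2z_1,\dots,\omega^2z_n),\\ Bf&=\omega\, f(\omega^2z_1+c,\dots,\omega^2z_n+c),\end{aligned}\tag{1}$$
and put
$$\overline W=W\big/\big((A-1)W+(B-1)W\big).$$

**Lemma 4.** *The module $\overline W$ embeds in $H_n(U;L)$.*

*Proof.* The projection $(\lambda,u)\mapsto\lambda$ makes $U$ a fiber bundle over $\mathbb C\setminus\{0,1\}$. It is the $n$-th fiber power of the bundle with fibers $\mathbb C\setminus\{0,\lambda,1\}$. Its fiber over $\frac12$ is $P^n$, where $P=\mathbb C\setminus\{0,\frac12,1\}$.

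The base deformation retracts onto the union of the circles $|\lambda|=\frac12$ and $|\lambda-1|=\frac12$, which meet at $\frac12$. Orient both counterclockwise, and let $M_1,M_2$ be their monodromies on $H_n(P^n;L)$. The Wang sequence, that is, the exact sequence of the pair $(U,P^n)$, contains
$$H_n(P^n;L)^2\xrightarrow{\ (M_1-1,\ M_2-1)\ }H_n(P^n;L)\longrightarrow H_n(U;L).$$
So it suffices to identify $H_n(P^n;L)$ with $W$ in such a way that $M_1=A$ and $M_2=B$.

*The homology of the fiber.* Let $K$ be the local system on $P$ spanned over $R$ by the branches of $\big(u(u-\frac12)(u-1)\big)^{1/3}$. Then $L|_{P^n}$ is isomorphic to the $n$-th external tensor power of $K$.

Take the base point $b=3\sqrt{-1}$ and fix a branch there. Let $\gamma_1,\gamma_2,\gamma_3$ be the loops that run straight from $b$ towards $0,\frac12,1$ respectively, circle that puncture counterclockwise, and return. The space $P$ is homotopy equivalent to the wedge of these loops. Its twisted cellular complex is
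$$\partial\colon Re_1\oplus Re_2\oplus Re_3\longrightarrow R,\qquad \partial e_i=\omega-1,$$
where $e_i$ is $\gamma_i$ carrying the continuation of the fixed branch. Put
$$v=e_1-e_2,\qquad \delta=e_1+\omega e_2+\omega^2e_3 .$$
Then $e_1,v,\delta$ is a basis of the 1-chains, and $\partial v=\partial\delta=0$. So the complex is the direct sum of the injective map $Re_1\to R$ and the free module
$$V=H_1(P;K)=R\delta\oplus Rv$$
in degree one. Taking the $n$-th tensor power gives $H_n(P^n;L)=V^{\otimes n}$.

*The action of braids on $V$.* Let $\sigma_1$ be the counterclockwise half twist exchanging $0$ and $\frac12$, and let $\sigma_2$ be the one exchanging $\frac12$ and $1$. Lift both to $K$ so that they fix the stalk at $b$. By Artin's formula [Bi, Ch. 1], with paths composed from left to right, $\sigma_i$ acts by
$$\gamma_i\mapsto\gamma_i\gamma_{i+1}\gamma_i^{-1},\qquad\gamma_{i+1}\mapsto\gamma_i,$$
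and fixes the remaining loop.

Each of the three loops multiplies the branch by $\omega$. So $\gamma_i\gamma_{i+1}\gamma_i^{-1}$ gives the chain $e_i+\omega e_{i+1}-\omega e_i$. Thus $\sigma_i$ acts by
$$e_i\mapsto(1-\omega)e_i+\omega e_{i+1},\qquad e_{i+1}\mapsto e_i,$$
and fixes the remaining basis vector. This is the Burau representation at $\omega$. Substituting, we find that both $\sigma_i$ fix $\delta$, and that
$$\sigma_1v=-\omega v,\qquad\sigma_2v=-\omega v-\omega^2\delta .$$
Hence
$$\sigma_1^2v=\omega^2v,\qquad\sigma_2^2v=\omega^2v+c\,\delta.\tag{2}$$

*The monodromy of the bundle.* As $\lambda$ runs around the $i$-th circle, the points $0,\lambda,1$ trace the braid $\sigma_i^2$. Extend their motion to an isotopy of $\mathbb C$ supported in $|u|\le2$, and apply it in every coordinate. This shows that the monodromy of $P^n$ is $\sigma_i^2\times\dots\times\sigma_i^2$, and that $(b,\dots,b)$ stays fixed throughout the motion.

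The lift of this map to $L$ is determined by its effect on the stalk at $(b,\dots,b)$. That effect is the continuation of $q(\lambda,b,\dots,b)^{1/3}$ around the circle. Along either circle, $\lambda(\lambda-1)$ has winding number one and $b-\lambda$ has winding number zero. So the stalk is multiplied by $\omega$, and
$$M_i=\omega\,(\sigma_i^2)^{\otimes n}.$$

Finally, identify $V^{\otimes n}$ with $W$ by sending $\delta\mapsto1$ and $v\mapsto z_l$ in the $l$-th factor, and multiplying the factors. By (2), $M_1$ and $M_2$ become the operators $A$ and $B$ of (1). ∎

## 4. A torsion element

**Lemma 5.** *If $m\ge2$ and $n\ge2m^2+3$, then $\overline W$ has an element of order $m$.*

*Proof.* Let $S=R/mR$ and $d=|S|=m^2$. Since $d\equiv0$ or $1\pmod 3$, there is $k\in\{d,d+1\}$ with $k\equiv1\pmod3$. By hypothesis $n\ge2k+1$, so $W$ contains the monomials
$$\mu=z_1\cdots z_k,\qquad \nu=z_{k+1}\cdots z_{2k+1}.$$
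We show that the class $[\mu]\in\overline W$ has finite order divisible by $m$. A suitable multiple of it then has order $m$.

*Step 1: the order is finite.* Let $Tf=f(z_1+c,\dots,z_n+c)$. Then $B=AT$, so $[Tf]=[ATf]=[Bf]=[f]$ for all $f\in W$.

Suppose $f\in W$ involves only the variables of $\mu$, and $g\in W$ involves only those of $\nu$. Since $f\cdot Tg=T\big((T^{-1}f)\cdot g\big)$, we have the summation by parts formula
$$\big[f\cdot(T-1)g\big]=\big[\big((T^{-1}-1)f\big)\cdot g\big].$$
Applying it $k+1$ times gives
$$\big[\mu\cdot(T-1)^{k+1}\nu\big]=\big[\big((T^{-1}-1)^{k+1}\mu\big)\cdot\nu\big].$$

The operators $T^{\pm1}-1$ lower the total degree. So the right side is zero, and $(T-1)^{k+1}\nu$ is a constant. Setting all variables equal to $t$ shows that this constant is the $(k+1)$-st difference of $t^{k+1}$ with step $c$, namely $(k+1)!\,c^{k+1}$. Since $c$ divides $3$ in $R$, we get
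$$(k+1)!\,3^{k+1}[\mu]=0 .$$

*Step 2: the order is divisible by $m$.* The element $1\in S$ has order $m$. So it suffices to construct a homomorphism $\overline W\to S$ that sends $[\mu]$ to $1$.

Put $j=k-d+1\in\{1,2\}$. In $S[t]$, define
$$h(t)=\prod_{s\in S}(t-s),\qquad \hat f(t)=\frac{\partial^j f}{\partial z_1\cdots\partial z_j}(t,\dots,t)\quad\text{for } f\in W.$$
Since $h$ is monic of degree $d$, division of $\hat f$ by $h$ leaves a unique remainder $\rho_f$ of degree less than $d$. Let $\varphi(f)\in S$ be the coefficient of $t^{d-1}$ in $\rho_f$. The map $\varphi$ is $R$-linear. As $\hat\mu=t^{d-1}$, we have $\varphi(\mu)=1$.

It remains to check that $\varphi$ is invariant under $A$ and $B$. Let $a\in\{0,c\}$, and let
$$g=\omega f(\omega^2z_1+a,\dots,\omega^2z_n+a).$$
By the chain rule, $\hat g(t)=\omega^{1+2j}\hat f(\omega^2t+a)$. The map $s\mapsto\omega^2s+a$ permutes $S$, so $h(\omega^2t+a)=\omega^{2d}h(t)$. Uniqueness of the remainder now gives
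$$\rho_g(t)=\omega^{1+2j}\rho_f(\omega^2t+a).$$
Comparing coefficients of $t^{d-1}$, and using $k\equiv1\pmod 3$, we get
$$\varphi(g)=\omega^{1+2j+2(d-1)}\varphi(f)=\omega^{1+2k}\varphi(f)=\varphi(f).$$
Thus $\varphi$ descends to $\overline W$. ∎

**Proof of Theorem 2.** By Lemmas 5 and 4, $H_n(U;L)$ has an element of order $m$. Now apply Lemma 3. ∎

This also completes the proof of Theorem 1.

## 5. Further consequences

Nothing in this section is needed for Theorem 1.

**Corollary 6.** *Every finite abelian group embeds in $H_n(F_n;\mathbb Z)$ for some $n$.*

*Proof.* It suffices to embed $(\mathbb Z/r)^e$ for $r\ge2$ and arbitrarily large $e$. Take $m=3r$, and let $n$ be a large multiple of $r$, so that $\gcd(m,N)=3$. Keep the notation of §4 and put $e=n-k$.

For $k<i\le n$, exchanging $z_1$ and $z_i$ commutes with $A$ and $B$. It turns $\mu$ and $\varphi$ into a monomial $\mu_i=z_iz_2\cdots z_k$, whose class has finite order, and an invariant functional $\varphi_i$ with $\varphi_i(\mu_i)=1$. For $l\ne i$ we have $\varphi_i(\mu_l)=0$, since $\varphi_i$ differentiates with respect to $z_i$. So the torsion subgroup $\Theta$ of $\overline W$, which is a finite $R$-module, maps onto $S^e\cong(\mathbb Z/3r)^{2e}$.

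It follows that $N\Theta=\pi_*\tau\Theta$ maps onto $(\mathbb Z/r)^{2e}$, and hence so does $\tau\Theta$. A quotient of a finite abelian group is isomorphic to a subgroup of it. So $(\mathbb Z/r)^{2e}$ embeds in $H_n(F_n;\mathbb Z)^2$. By the structure theorem for finitely generated abelian groups, $(\mathbb Z/r)^e$ embeds in $H_n(F_n;\mathbb Z)$. ∎

The method of [DS] requires that $p$ not divide the number of hyperplanes, and that paper closes by asking whether $p$-torsion can occur when it does. Yoshinaga's example [Y] shows that it can for $p=2$. The same holds for every prime.

**Corollary 7.** *For every prime $p$ there is an $n$ such that $p$ divides $N=3n+3$ and $H_n(F_n;\mathbb Z)$ has non-trivial $p$-torsion.*

*Proof.* In Theorem 2 take $m=p^3$ and a large $n$ with $n+1\equiv p\pmod{p^2}$. Then $\gcd(m,N)$ is $p$ or $p^2$. ∎

**Remark on size.** The bound in Theorem 2 was chosen to keep the proof uniform. The examples it gives are larger than those of [DS], whose $p$-torsion lies in degree linear in $p$.

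For $p\equiv1\pmod3$ the same proof gives smaller examples. Here $\mathbb F_p$ is a quotient ring of $R$, and the proof of Lemma 5 applies verbatim with $S=\mathbb F_p$, $m=d=k=p$ and $n=2p+1$. So $H_{2p+1}(F_{2p+1};\mathbb Z)$ has $p$-torsion, and the arrangement has $6p+6$ hyperplanes. The corresponding examples in [DS] have more than $2p^2$ hyperplanes.
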